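\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}

\begin{document}

\title{A short solution of the polarization problem for $d+1$ points on a sphere in $\RR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borodachov proved that, among all configurations of $d+1$ points on $S^{d-1}\subset\RR^d$, the vertices of a regular simplex generate the potential with the largest minimum over the sphere. His kernel is any non-increasing convex function of the squared distance whose derivative is concave or convex. We give a short self-contained proof of this result, including the optimal values and uniqueness, under the original assumptions. The upper bound is read off from one linear dependence among the points, and the lower bound is one application of Jensen's inequality. Both classes of kernels are treated at once, and degenerate configurations need no separate argument.
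\end{abstract}

\noindent Keywords: maximal polarization, Chebyshev constant, potential, sphere, regular simplex, Jensen's inequality

\section{Introduction}

In the maximal polarization problem, one arranges $N$ identical sources on a compact set so that the point of the set which receives the least from them receives as much as possible. A survey can be found in \cite[Chapter 14]{BHS}. This paper concerns $N=d+1$ points on the unit sphere $S^{d-1}\subset\RR^d$, where $d\geq 2$ throughout.

Let $f:[0,4]\to(-\infty,\infty]$ be continuous in the extended sense. For a set $\omega_d=\{\bv_0,\ldots,\bv_d\}$ of $d+1$ points of $S^{d-1}$, called a configuration, put
$$
p_f(\bx,\omega_d):=\sum_{i=0}^d f\left(|\bx-\bv_i|^2\right),\qquad
P_f(\omega_d,S^{d-1}):=\min_{\bx\in S^{d-1}}p_f(\bx,\omega_d).
$$

\begin{problem}\label{problem}
Determine $\mathcal P_f(S^{d-1}):=\sup_{\omega_d}P_f(\omega_d,S^{d-1})$ and the configurations at which this supremum is attained.
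\end{problem}

We call a configuration \emph{regular} if it is the vertex set of a regular $d$-simplex inscribed in $S^{d-1}$ or, equivalently, if any two of its points have dot product $-1/d$. We fix a regular configuration $\omega_d^\ast=\{\bx_0,\ldots,\bx_d\}$.

On the circle, $\omega_2^\ast$ was shown to be optimal for Riesz kernels by Stolarsky \cite{StoCircle} and by Nikolov and Rafailov \cite{NR11}. For any number of points on the circle, see Ambrus, Ball, and Erd\'elyi \cite{ABE} and Hardin, Kendall, and Saff \cite{HKS}. The optimality of $\omega_3^\ast$ for a range of Riesz kernels follows from the thesis of Su \cite{Su} together with \cite{NR13}.

Borodachov \cite{Bor} solved Problem \ref{problem} in every dimension for non-increasing convex $f$ with a concave or convex derivative. His proof distinguishes whether or not the origin is interior to the convex hull of $\omega_d$. If it is, the potential is estimated at a unit normal to a facet, by one argument for concave $f'$ and by another, with two subcases, for convex $f'$. The minimum of the potential of $\omega_d^\ast$ is found by comparing integrals of $f'$ with those of a linear interpolant.

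A second proof was given by Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite[Example 6.2]{BDHSS}. They obtain the conclusion of Theorem \ref{concave} below for kernels having three derivatives of the appropriate signs. Their proof uses their bounds for spherical designs, which rest on quadrature formulas and Hermite interpolation. It also quotes the theorem that the regular simplex gives the best covering of the sphere \cite[Theorem 6.5.1]{Boroczky}. Hermite interpolation under weaker smoothness assumptions is carried out in \cite{BorMinMax}.

The proof given here uses no facets, interpolating polynomials, or covering theorem, and the position of the origin plays no role in it. Its new element is the point at which the potential is estimated. After labeling the configuration suitably, we take a unit vector orthogonal to the $d-1$ vectors
$$
\bv_0+d\,\bv_2,\ \ldots,\ \bv_0+d\,\bv_d .
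$$
Its dot products with $\bv_0,\bv_2,\ldots,\bv_d$ are then in the same proportion as those of $\bx_0$ with $\bx_0,\bx_2,\ldots,\bx_d$. Only the dot product with $\bv_1$ is left to estimate, and a linear dependence among the points does this.

\section{Main results}

We call $f:[0,4]\to(-\infty,\infty]$ \emph{admissible} if it is finite, non-increasing, and convex on $(0,4]$, is differentiable on $(0,4)$, and satisfies $f(0)=\lim_{t\to0^+}f(t)$. An admissible function is continuous on $[0,4]$ in the extended sense: at the right endpoint, monotonicity gives $f(4)\leq f(4^-)$ and convexity gives the reverse inequality.

The two statements to be proved are Theorems 2.1 and 2.2 of \cite{Bor}.

\begin{theorem}\label{concave}
Suppose that $f$ is admissible and $f'$ is concave on $(0,4)$. Then every configuration $\omega_d\subset S^{d-1}$ satisfies
$$
P_f(\omega_d,S^{d-1})\leq P_f(\omega_d^\ast,S^{d-1})=f(4)+d\,f\left(2-\frac2d\right),
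$$
so the right-hand side equals $\mathcal P_f(S^{d-1})$. When $f$ is strictly convex on $(0,4]$, equality holds exactly for regular configurations.
\end{theorem}

\begin{theorem}\label{convex}
Suppose that $f$ is admissible, $f(0)<\infty$, and $f'$ is convex on $(0,4)$. Then every configuration $\omega_d\subset S^{d-1}$ satisfies
$$
P_f(\omega_d,S^{d-1})\leq P_f(\omega_d^\ast,S^{d-1})=f(0)+d\,f\left(2+\frac2d\right),
$$
so the right-hand side equals $\mathcal P_f(S^{d-1})$. When $f$ is strictly convex on $(0,4]$, equality holds exactly for regular configurations.
\end{theorem}

On the way we reprove \cite[Theorem 2.4]{Bor}, which locates the extrema of the potential of $\omega_d^\ast$. For Riesz kernels they were found in \cite{StoCircle,Sto,NR11,NR13}.

\begin{theorem}\label{extrema}
Suppose that $f:[0,4]\to(-\infty,\infty]$ is continuous in the extended sense, is finite on $(0,4]$, and has a concave derivative on $(0,4)$. Then
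\begin{equation}\label{twosided}
f(4)+d\,f\left(2-\frac2d\right)\leq p_f(\bx,\omega_d^\ast)\leq f(0)+d\,f\left(2+\frac2d\right),\qquad \bx\in S^{d-1}.
\end{equation}
Equality holds on the left for $\bx\in-\omega_d^\ast$ and on the right for $\bx\in\omega_d^\ast$. When $f'$ is strictly concave, there are no other cases of equality.
\end{theorem}

In the proofs we pass from distances to dot products by setting
$$
g(t):=f(2-2t),\quad t\in[-1,1],\qquad\quad
M_\eps:=g(\eps)+d\,g(-\eps/d),\quad \eps=\pm1 .
$$
Thus $p_f(\bx,\omega_d)=\sum_{i=0}^d g(\bx\cdot\bv_i)$ on the sphere, and the left and right sides of \eqref{twosided} are $M_{-1}$ and $M_1$, respectively.

\section{A simple construction of a point of low potential}

The geometric part of the proof is the following lemma. The idea of singling out an extreme coefficient comes from \cite{Bor}, where it is applied to the barycentric coordinates of an interior origin. Here the coefficients may have any signs.

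\begin{lemma}\label{point}
Let $\omega_d\subset S^{d-1}$ be a configuration and let $\eps=\pm1$. There are a labeling $\bv_0,\ldots,\bv_d$ of its points, a point $\bx\in S^{d-1}$, and a number $\lambda\in[0,1]$ such that
\begin{equation}\label{dots}
\bx\cdot\bv_0=\lambda\eps,\qquad \bx\cdot\bv_j\leq-\lambda\eps/d,\quad j=1,\ldots,d.
\end{equation}
If $\omega_d$ is not regular, they can be chosen so that $\lambda<1$ or one of the inequalities in \eqref{dots} is strict.
\end{lemma}

\begin{proof}
Take a non-trivial relation $\sum_{j=0}^d b_j\bv_j={\bf 0}$. None of the points is zero or a positive multiple of another, so two non-zero coefficients have the same sign, which we may take to be positive. Hence we can label the points so that $\eps b_0=\max_j\eps b_j$ and $b_1>0$. In terms of the vectors $\bw_j:=\bv_0+d\,\bv_j$, the relation reads
\begin{equation}\label{relation}
\sum_{j=1}^d b_j\bw_j=-c\,\eps\bv_0,\qquad\text{where}\quad c:=\sum_{j=1}^d\eps(b_0-b_j)\geq0 .
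\end{equation}
Let $\bx$ be a unit vector orthogonal to the $d-1$ vectors $\bw_2,\ldots,\bw_d$, with its sign chosen so that $\lambda:=\eps\,\bx\cdot\bv_0\in[0,1]$. The dot product of \eqref{relation} with $\bx$ is
$$
b_1\,\bx\cdot\bw_1=-c\lambda\leq 0 .
$$
Thus $\bx\cdot\bw_j\leq0$ for $j=1,\ldots,d$, which is \eqref{dots}.

Now let $\omega_d$ not be regular. If the $b_j$ are not all equal, then $c>0$, so $\lambda=1$ implies $\bx\cdot\bw_1<0$. If they are all equal, then every labeling is allowed, and we use one with $\bv_0\cdot\bv_2\neq-1/d$. Then $\bv_0\cdot\bw_2\neq0$, so $\bx\neq\pm\bv_0$ and $\lambda<1$.
\end{proof}

\begin{remark}
For $\eps=-1$, the point $\bx$ is at distance at least $\sqrt{2-2/d}$ from every point of $\omega_d$. So the sharp bound on the covering radius of $d+1$ points, which is an ingredient of the proof in \cite{BDHSS}, is here a byproduct, as it is in \cite{Bor}.
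\end{remark}

\section{Proof of Theorem \ref{extrema}}

Two known facts underlie this section, and both are proved below. The first is the pair of identities \eqref{moments}; see \cite[Equation (5.10)]{Sto}. The second is the sharp bound for the mean of a function with a convex derivative when two moments are prescribed; see \cite{DLS} and the survey \cite{MN}. We derive it from the convexity of a difference quotient, a standard property in the theory of higher-order convexity of Hopf and Popoviciu.

\begin{proof}[Proof of Theorem \ref{extrema}]
Clearly $p_f(\eps\bx_k,\omega_d^\ast)=M_\eps$ for all $k$ and $\eps=\pm1$. By continuity, it is enough to prove \eqref{twosided} for $\bx\notin\omega_d^\ast\cup(-\omega_d^\ast)$, that is, when all the numbers $t_i:=\bx\cdot\bx_i$ lie in $(-1,1)$.

Since $\sum_i\bx_i={\bf 0}$, the identity $\sum_i(\by\cdot\bx_i)\bx_i=(1+\frac1d)\by$ holds for $\by=\bx_0,\ldots,\bx_d$, and hence by linearity for $\by=\bx$. Taking dot products with $\bx$, we get
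\begin{equation}\label{moments}
\sum_{i=0}^d t_i=0,\qquad \sum_{i=0}^d t_i^2=\frac{d+1}{d}.
\end{equation}

Fix $\eps=\pm1$. We may assume that $g(\eps)$ is finite, because the right inequality in \eqref{twosided} is obvious, and strict, when $g(1)=\infty$. The derivative $g'(t)=-2f'(2-2t)$ is convex, hence continuous, on $(-1,1)$. Therefore
$$
\varphi(t):=\frac{g(t)-g(\eps)}{t-\eps}=\int_0^1 g'\bigl(\eps+s(t-\eps)\bigr)\,ds,\qquad t\in(-1,1),
$$
is convex as an average of convex functions of $t$. (The integral may be improper at $s=0$; it converges since $g$ is continuous at $\eps$.) By \eqref{moments}, the positive weights $1-\eps t_i$ add up to $d+1$, and the weighted mean of the $t_i$ is $-\eps/d$. Jensen's inequality gives
\begin{equation}\label{jensen}
\begin{split}
\eps\sum_{i=0}^d\bigl(g(\eps)-g(t_i)\bigr)&=\sum_{i=0}^d(1-\eps t_i)\,\varphi(t_i)\\
&\geq(d+1)\,\varphi(-\eps/d)=\eps d\,\bigl(g(\eps)-g(-\eps/d)\bigr).
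\end{split}
\end{equation}
This says that $\eps\,p_f(\bx,\omega_d^\ast)\leq\eps M_\eps$, and the two choices of $\eps$ give \eqref{twosided}.

If $f'$ is strictly concave, then $\varphi$ is strictly convex. The $t_i$ are not all equal by \eqref{moments}, so \eqref{jensen} is strict. Thus $M_{-1}<p_f(\bx,\omega_d^\ast)<M_1$ outside $\omega_d^\ast\cup(-\omega_d^\ast)$. In particular $M_{-1}\neq M_1$, and the last assertion follows.
\end{proof}

\section{Proof of Theorems \ref{concave} and \ref{convex}}

\begin{proof}
Let $\eps=-1$ for Theorem \ref{concave} and $\eps=1$ for Theorem \ref{convex}. Theorem \ref{extrema}, applied to $f$ in the first case and to $-f$ in the second, gives $P_f(\omega_d^\ast,S^{d-1})=M_\eps<\infty$.

The function $g$ is non-decreasing and convex on $[-1,1]$. Since $\eps+d\cdot(-\eps/d)=0$, convexity gives
\begin{equation}\label{center}
(d+1)\,g(0)\leq M_\eps .
\end{equation}
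Given $\omega_d$, take $\bx$ and $\lambda$ from Lemma \ref{point}. Using in turn monotonicity, convexity, and \eqref{center}, we obtain
\begin{equation}\label{chain}
p_f(\bx,\omega_d)\leq g(\lambda\eps)+d\,g(-\lambda\eps/d)\leq\lambda M_\eps+(1-\lambda)(d+1)\,g(0)\leq M_\eps .
\end{equation}
Hence $P_f(\omega_d,S^{d-1})\leq M_\eps$.

If $f$ is strictly convex on $(0,4]$, then $g$ is not affine on any interval, so $g$ is strictly increasing and \eqref{center} is strict. For a configuration that is not regular, the last assertion of Lemma \ref{point} then makes the first or the last inequality in \eqref{chain} strict.
\end{proof}

\begin{remark}
Both theorems remain true if points are allowed to coincide. Indeed, if $\bv_0=\bv_1$, take a unit vector $\bx$ orthogonal to $\bv_2,\ldots,\bv_d$ with $\bx\cdot\bv_0\leq0$. Then $p_f(\bx,\omega_d)\leq(d+1)g(0)$, and \eqref{center} applies.
\end{remark}

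\end{document}
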